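\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\ad}{ad}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sR}{{}^*\!R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The inductive BAW condition for $F_4(q)$]{A short proof of the inductive blockwise Alperin weight condition for the groups $F_4(q)$}
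\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An, Hiss and L\"ubeck that $F_4(q)$ satisfies the inductive blockwise Alperin weight condition at every odd prime not dividing~$q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a finite group and $\ell$ a prime. A weight of $X$ is a pair $(R,\varphi)$ consisting of an $\ell$-subgroup $R$ and a defect zero character $\varphi$ of $N_X(R)/R$. Alperin~\cite{Al} conjectured that each $\ell$-block of $X$ has as many conjugacy classes of weights as irreducible Brauer characters. Navarro and Tiep~\cite{NT} reduced the block-free form of this conjecture to a statement on simple groups, and Sp\"ath~\cite{Sp} did so for the blockwise form. The resulting statement is the \emph{inductive blockwise Alperin weight condition}, or inductive BAW condition.

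Koshitani and Sp\"ath~\cite{KS} verified this condition for blocks with cyclic defect groups. Malle~\cite{Ma} described the weights of groups of Lie type with abelian Sylow subgroups by $e$-Harish-Chandra theory. The following theorem is due to An, Hiss and L\"ubeck~\cite{AHL}. For $q=2$ it includes the blocks of the exceptional double cover.

\begin{mthm}
Let $q$ be a prime power and $\ell$ an odd prime not dividing $q$. Then $F_4(q)$ satisfies the inductive BAW condition for all $\ell$-blocks.
\end{mthm}

The proof in~\cite{AHL} starts from the list of $38$ types of radical $3$-subgroups in \cite{AH,AD}. It tabulates blocks and weights for each class type of semisimple elements, and then follows the automorphisms through the tables, using Morita equivalences and computer calculations. We need neither that list, nor those tables, nor the equivalences, and we carry out no machine computation. Three arguments replace them.

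First, invariant extensions of cuspidal characters come from the multiplicity one property of Gelfand--Graev characters and from a statement on the Tits group that does not involve $q$. Second, for $\ell=3$ the usual basic set fails to be one only because of two class functions, which are supported on one geometric conjugacy class. Third, the Weyl group of $F_4$ is $\mathrm O_4^+(3)$. This makes it easy to sort radical $3$-subgroups by their centres, and most of the weights that do not come from Levi subgroups are then obtained from $\PGL_3(q)$ or $\mathrm{PGU}_3(q)$. Outside the principal block, Brauer's theory of blocks of defect one matches their number with the global count.

Several ideas are taken from earlier work. For $\ell>3$ our framework is that of~\cite{Ma}. Sorting weights by the centres of their subgroups underlies \cite{AH,AD} and the generic weights of Feng, Malle and Zhang~\cite{FMZ}, whose criteria concern good primes. The use of the Tits group for extension problems follows Cabanes and Sp\"ath~\cite{CS}, and the passage to $\mathbb F_3$ also occurs in \cite[Lemma~4.1]{Ru}. Apart from its proof, Proposition~\ref{basic} is essentially contained in \cite[Section~5]{AHL}.

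There are two other approaches, neither of which is used here. The Jordan decomposition of weights~\cite{FLZ} reduces the theorem to quasi-isolated blocks, provided the condition is known for smaller groups of types $A$, $B$ and $C$; see~\cite{Zh} for the last two types. The preprint~\cite{OAI} announces the numerical blockwise conjecture for all finite groups, by way of covers of curves in mixed characteristic. It does not assert equivariance.

Our main inputs are $e$-Harish-Chandra theory, basic sets at good primes, the case of cyclic defect, and the weights of $\GL_3(q)$ and $\mathrm{GU}_3(q)$. For the single group $2.F_4(2)$ we also quote, as does~\cite{AHL}, numbers of Brauer characters from its published character tables. Its weights are determined by hand.

Sections~2 and~3 contain general preliminaries. Section~4 introduces cuspidal pairs and proves the extension theorem. Section~5 deals with Brauer characters and Section~6 with weights. The two are compared in Section~7, and Section~8 treats $2.F_4(2)$.

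\section{Notation and preliminaries}

Throughout, $\ell$ is an odd prime. In this section $X$ is a finite group.

\subsection{Groups and characters}
Stabilizers are denoted by subscripts and fixed point sets by superscripts. We write $\Irr^0(X)$ for the set of irreducible characters of defect zero, $k(X)=|\Irr(X)|$, and $\bl(\chi)$ for the block of $\chi$.

For an $\ell$-element $x$ and a class function $f$, let $d^xf$ be the function on $C_X(x)$ with value $f(xy)$ at $\ell'$-elements $y$ and value $0$ elsewhere. By Brauer's second main theorem, if $f$ lies in the span of a block $b$, then $d^xf$ lies in the span of the blocks of $C_X(x)$ inducing to $b$.

\subsection{Weights}
Let $\Alp(X)$ be the set of conjugacy classes of weights of $X$, and $\Alp(b)$ the subset belonging to the block $b$. Weights are always counted up to conjugacy. The subgroup $R$ of a weight is radical, that is, $R=O_\ell(N_X(R))$. We often use that \emph{a radical subgroup $R$ contains every $\ell$-subgroup normalized by $N_X(R)$}.

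If $X\unlhd Y$, we call a weight $(R,\varphi)$ of $X$ \emph{extendible in $Y$} if $\varphi$ extends to $N_Y(R)_\varphi$. The following lemma is well known.

\begin{lem}\label{index}
Let $N\le X$ be normal subgroups of $Y$ with $|X:N|=\ell$. There is a $Y$-equivariant bijection from the set of $X$-orbits on $\Alp(N)$ onto $\Alp(X)$, compatible with covering of blocks. The orbit corresponding to $(R,\varphi)$ has length $|X:NR|$. Its members are extendible in $Y$ if $(R,\varphi)$ is.
\end{lem}

\begin{proof}
Let $(R_0,\varphi_0)$ be a weight of $N$. Put $K=N_N(R_0)/R_0$ and $J=N_X(R_0)_{\varphi_0}/R_0$. If its class is not fixed by $X$, then $J=K$, and we induce $\varphi_0$ to $N_X(R_0)$. This yields the weights of $X$ with $R\le N$, and the assertions follow from the Clifford correspondence.

Otherwise $|J:K|=\ell$, and the block of $J$ covering $\varphi_0$ has a defect group $R/R_0$ complementing $K$. Its Brauer correspondent covers a unique $\varphi\in\Irr^0(C_K(R))=\Irr^0(N_X(R)/R)$. By Brauer's first main theorem this yields the weights with $R\not\le N$, and it respects block induction. The map $\varphi_0\mapsto\varphi$ is the Dade--Glauberman--Nagao correspondence. By Dade's theorem, $\varphi_0$ and $\varphi$ determine the same cohomology class of $N_Y(R_0)_{\varphi_0}/N_N(R_0)$; see \cite[Section~4]{NT} and \cite[Lemma~2.1 and Section~5]{MRR}.
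\end{proof}

\subsection{The inductive blockwise Alperin weight condition}

\begin{lem}\label{criterion}
Let $X$ be the universal $\ell'$-covering group of a non-abelian simple group with cyclic outer automorphism group. The inductive BAW condition holds at $\ell$ if
\begin{equation}\label{star}
|\IBr(b)^\sigma|=|\Alp(b)^\sigma|\qquad\text{for all }\sigma\in\Aut(X)_b
\end{equation}
and all blocks $b$ of $X$ with non-cyclic defect groups.
\end{lem}

\begin{proof}
A finite set acted on by a cyclic group is determined by its permutation character. Hence \eqref{star} gives an $\Aut(X)_b$-equivariant bijection $\IBr(b)\to\Alp(b)$. For cyclic defect groups there is such a bijection by \cite[Theorem~1.1]{KS}. As the outer automorphism group is cyclic, the remaining parts of the condition follow from \cite[Lemma~6.1]{Sp} and its proof.
\end{proof}

\section{Finite reductive groups}

\subsection{Notation}
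Let $q$ be a power of a prime $p\ne\ell$, and let $e$ be the order of $q$ modulo $\ell$. If $e\le2$, define $\eps=\pm1$ by $\ell\mid q-\eps$. Then $\SL_3^\eps(q)$ means $\SL_3(q)$ or $\mathrm{SU}_3(q)$, and similarly for related groups. The cyclotomic polynomials are denoted by $\Phi_d$.

Let $\bX$ be a connected reductive group over $\mathbb F_q$ with Frobenius map $F$. For an $F$-stable subgroup $\bK$ we write $K=\bK^F$. For a torus $\bT$, let $\bT[n]$ be its $n$-torsion subgroup and $\bT_{\Phi_e}$ its Sylow $e$-torus. Let $\cE(X,\ell')$ be the union of the Lusztig series of the semisimple $\ell'$-elements of $X^*$. Our general references are \cite{CE,GM}. By \cite[Theorem~5.1]{GH}:
\begin{equation}\label{GH}
\parbox{0.85\textwidth}{if $Z(\bX)$ is connected and $\ell$ is good for $\bX$, then $d^1$ maps $\mathbb C\,\cE(X,\ell')$ isomorphically onto $\mathbb C\IBr(X)$.}
\end{equation}

Let $\bT$ be an $F$-stable maximal torus and $\theta\in\Irr(T)$. Regard $\theta$ as a character of the cocharacter group $Y(\bT)$ through $T\cong Y(\bT)/(F-1)Y(\bT)$, and let $\Sigma_\theta$ be the set of roots $\alpha$ with $\theta(\alpha^\vee)=1$. If $Z(\bX)$ is connected, the stabilizer of $\theta$ in the Weyl group is $W(\Sigma_\theta)$ \cite[Theorem~5.13]{DL}. Put $W_X(\bT,\theta)=N_X(\bT)_\theta/T$. We call $(\bT,\theta)$ \emph{reduced} if $\theta$ has $\ell'$-order and no root in $\Sigma_\theta$ is trivial on $\bT_{\Phi_e}$.

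\begin{lem}\label{coxeter}
Let $X=\SL_3^\eps(q)$ and $|T|=q^2+\eps q+1$. A non-inner automorphism of the algebraic group $\bX$ which commutes with $F$ and normalizes $\bT$ fixes no non-trivial character of $T$.
\end{lem}

\begin{proof}
On $Y(\bT)$ it commutes with a rotation of order $3$ and lies outside the Weyl group. So its cube is $-1$, whereas $|T|$ is odd.
\end{proof}

\subsection{Lusztig restriction and blocks}
If $\bK$ is an $F$-stable Levi subgroup and $x\in K$ an $\ell$-element, then \cite[Theorem~21.4]{CE}
\begin{equation}\label{commute}
d^x\circ\sR_\bK^\bX=\sR_{C^\circ_\bK(x)}^{C^\circ_\bX(x)}\circ d^x .
\end{equation}
The next argument is standard in the work of Cabanes and Enguehard.

\begin{lem}\label{blocks}
Let $x\in X$ be an $\ell$-element, $\bC=C_\bX^\circ(x)$ and $\chi\in\cE(X,\ell')$.

{\rm(a)} Suppose that $C_\bX(x)$ is a Levi subgroup with connected centre for which $\ell$ is good. Then $\bl(\lambda)^X=\bl(\chi)$ for all constituents $\lambda$ of $\sR_\bC^\bX\chi$.

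{\rm(b)} Suppose that $x\in T$ and that $\chi$ occurs in $R_\bT^\bX\theta$. Then $\bl(\chi)$ is induced from a block of $C_X(x)$ covering the block of a constituent of $R_\bT^\bC\theta$.
\end{lem}

\begin{proof}
Lusztig restriction preserves the span of the $\ell'$-series, and the characters in these series are trivial on central $\ell$-elements. In~(a), formula~\eqref{commute} therefore gives $d^x\chi=d^1\,\sR_\bC^\bX\chi$. Here $d^1$ preserves blocks, and it is injective by~\eqref{GH}. In~(b) the formula gives
$\langle d^x\chi,R_\bT^\bC\theta\rangle_C=\langle\chi,R_\bT^\bX\theta\rangle/|T|_\ell\neq0$.
Both claims now follow from Brauer's second main theorem.
\end{proof}

\section{The group $F_4(q)$ and its cuspidal pairs}

\subsection{Setup}
Let $\bG$ be simple of type $F_4$ and $G=\bG^F=F_4(q)$. All Levi subgroups of $\bG$ have connected centre and simply connected derived group. Fix a split maximal torus $\bT_0$, with Weyl group $W$, and a pinning over $\mathbb F_p$. Number the simple roots $1,\dots,4$ along the Dynkin diagram.

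Let $F_p$ and $F_q$ be the standard Frobenius maps. Put $\sigma_1=F_p$ if $p$ is odd, and let $\sigma_1$ be the exceptional isogeny with $\sigma_1^2=F_2$ if $p=2$. Then $A:=\Aut(G)=G\langle\sigma_1\rangle$. The Schur multiplier of $G$ is trivial for $q>2$ and has order $2$ for $q=2$.

\subsection{Cuspidal pairs}\label{pairs}
Let $\bL$ be an $e$-split Levi subgroup and $\lambda\in\cE(L,s)$ for an $\ell'$-element $s$. Put $\bL_s=C_{\bL^*}(s)$, and let $\lambda_s$ be the unipotent character of $L_s$ corresponding to $\lambda$. We call $\kappa=(\bL,\lambda)$ a \emph{cuspidal pair} if $\lambda_s$ is $e$-cuspidal and $Z^\circ(\bL_s)_{\Phi_e}=Z(\bL^*)_{\Phi_e}$. Put $W(\kappa)=G_\kappa/L$, and let $\cE(\kappa)$ be the set of constituents of $R_\bL^\bG\lambda$.

The next theorem is the equivariant form of $e$-Harish-Chandra theory. It combines \cite[Theorem~3.2]{BMM}, \cite[Section~3]{CS} and \cite[Theorems~4.7.2, 4.7.5]{GM}; see \cite[Section~3.1]{Ro}.

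\begin{thm}\label{HC}
As $\kappa$ runs through the cuspidal pairs up to $G$-conjugacy, the sets $\cE(\kappa)$ partition $\cE(G,\ell')$. There is an $A_\kappa$-equivariant bijection $\Irr(W(\kappa))\to\cE(\kappa)$.
\end{thm}

We call $\kappa$ \emph{toral} if $\bL_s$ is a torus. The classes of toral cuspidal pairs correspond to those of reduced pairs $(\bT,\theta)$, through $\bL=C_\bG(\bT_{\Phi_e})$ and $\lambda=\pm R_\bT^\bL\theta$. In this case $W(\kappa)\cong W_G(\bT,\theta)$.

Suppose that $e\le2$ and $\bL_s\ne\bG^*$. Then the components of $\bL_s$ have type $A$, $B$ or $C$ and rank at most $4$. Among the corresponding finite groups, only $B_2(q)$ and $A_2(-\eps q)$ have $e$-cuspidal unipotent characters, so only these occur. In particular, if $\bL$ has semisimple rank at most $2$, then either $\kappa$ is toral, or $\bL$ has type $B_2$ and $\lambda$ is the product of a linear and a unipotent character.

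\subsection{The Tits group}\label{tits}
Let $V$ be generated by the standard lifts of the simple reflections, and let $\tilde w\in V$ be the canonical lift of $w\in W$. Then $V\cap\bT_0=\bT_0[2]$. The lifts satisfy the braid relations and $w_0=-1$, so $\tilde w_0$ is central in $V$.

Let $J$ be one of $\emptyset$, $\{1\}$, $\{4\}$, $\{1,2\}$, $\{3,4\}$, $\{1,4\}$, $\{2,3\}$. Let $\bL$ be the corresponding standard Levi subgroup, $\bL'$ its derived group, and $w_J$ the longest element of its Weyl group. Put
\[
U=C_V(\bL'),\qquad Z_0=U\cap\bL=Z(\bL)[2],\qquad v=\tilde w_0\tilde w_J^{-1}.
\]
The group $\bT_0[2]$ induces all sign changes on the simple root subgroups. Hence $U/Z_0$ is the pointwise stabilizer of $J$ in $W$, which is the Weyl group of $J^\perp$. The element $v$ centralizes $U$, because $\tilde w_J\in\bL'$. It preserves the pinning of $\bL'$ \cite[9.3.5]{Spr}. It induces the graph automorphism if $\bL$ has type $A_2$, and lies in $U$ otherwise.

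\begin{lem}\label{eta}
Every $\eta\in\Irr(Z_0)$ extends to $U_\eta$.
\end{lem}

\begin{proof}
If $p=2$, then $Z_0=1$. The group $V$, with the signs by which it acts on the root subgroups, is the same for all odd $p$. So let $p=3$. Then $V=N_\bG(\bT_0)^{F_3}$.

If $J=\{1,4\}$, then $U/Z_0\cong C_2^2$. Any extension of $\eta$ to the abelian subgroup $Z_0\langle v\rangle$ of index $2$ is $U_\eta$-invariant, and hence extends to $U_\eta$.

In the other cases, let $\bK$ be generated by the root subgroups centralizing $\bL'$. For $J$ of type $\emptyset$, $A_1$, $\tilde A_1$, $A_2$, $\tilde A_2$, $B_2$, it has type $F_4$, $C_3$, $A_3$, $\tilde A_2$, $A_2$, $2A_1$, respectively, where a tilde indicates short roots. Thus $Z(\bL)$ is a maximal torus of $\bK$, and $U_1:=U\cap\bK$ is the group of $\mathbb F_3$-points of its normalizer. Cuspidal characters of split Levi subgroups extend to their inertia groups, by Lusztig \cite[Theorem~8.6]{Lu} and Geck~\cite{Ge}. Applied to this torus, their theorem shows that $\eta$ extends to $(U_1)_\eta$.

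We have $U=U_1$ except in two cases. For $\tilde A_1$ we have $U=U_1\langle v\rangle$ with $v$ central, and the claim follows. For $B_2$, the group $U_1\cong C_4\times C_4$ has index $2$, and any $u\in U\setminus U_1$ interchanges its factors. If $u$ fixes $\eta$, then $\eta$ has a $u$-invariant extension $\xi\times\xi^u$ to $U_1$, and this extends to $U$.
\end{proof}

\subsection{Invariant extensions}

\begin{thm}\label{extend}
Let $\kappa=(\bL,\lambda)$ be a cuspidal pair such that $\Phi_e^2$ divides the order polynomial of $Z(\bL)$. Then $\lambda$ has an $A_\kappa$-invariant extension to $G_\kappa$.
\end{thm}

\begin{proof}
\emph{The case $e\le2$.} An $e$-split Levi subgroup is determined up to $G$-conjugacy by its $\bG$-class. By the Lang--Steinberg theorem we may thus take $\bL$ as in Subsection~\ref{tits}, with $F=F_q$ if $e=1$ and $F=F_q\circ\ad(v)$ if $e=2$. Let $\phi=\sigma_1$ if $\sigma_1$ stabilizes $J$, and $\phi=F_p$ otherwise. Then
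\[
N_G(\bL)=LU\langle v\rangle,\qquad N_A(\bL)=LB,\quad\text{where } B=U\langle v,\phi\rangle .
\]
If $\bL$ has type $A_2$, then $\lambda=\pm R_\bT^\bL\theta$, where $T\cap\bL'$ has order $q^2+\eps q+1$ and $\theta$ is non-trivial on it. By Lemma~\ref{coxeter}, no element of $LUv$ fixes $\lambda$. So $G_\kappa=LU_\lambda$ in all cases.

Write $L'=(\bL')^F$. We claim that $\lambda|_{L'}$ has a $B_\lambda$-invariant constituent $\lambda'$ of multiplicity one. If $\kappa$ is not toral, the restriction is irreducible. If $\kappa$ is toral, let $\Gamma'$ be the Gelfand--Graev character of $L'$ defined by the pinning and by the trace to $\mathbb F_p$. It is $B$-invariant. The irreducible character $\lambda=\pm R_\bT^\bL\theta$ occurs exactly once in the Gelfand--Graev character $\Ind_{L'}^L\Gamma'$ of $L$ \cite[Section~10]{DL}. So we may take for $\lambda'$ the unique common constituent of $\lambda|_{L'}$ and $\Gamma'$.

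Let $\eta$ be the character of $Z_0$ below $\lambda$. Choose an extension $\tilde\eta$ to $U_\eta$ by Lemma~\ref{eta}, with $\tilde\eta=1$ if $p=2$. For odd $p$ both $v$ and $\phi$ centralize $U$. So $\tilde\eta$ is $B_\lambda$-invariant for every $p$. Now $\lambda'\tilde\eta$ is an irreducible character of the central product $L'U_\lambda$, and its restriction to $L'U_\lambda\cap L=L'Z_0$ occurs once in $\lambda$. By Mackey's formula, $\Ind_{L'U_\lambda}^{LU_\lambda}(\lambda'\tilde\eta)$ has exactly one constituent above $\lambda$, and that constituent extends $\lambda$. By uniqueness it is invariant under $A_\kappa=LB_\lambda$.

\smallskip
\emph{The case $e>2$.} Now $e\in\{3,4,6\}$, the group $\bL=\bT$ is a maximal torus with $|T|=\Phi_e(q)^2$, and $\lambda=\theta$ is linear. It suffices to treat the $2$-part and the odd part of $\theta$ separately.

Let $\theta$ have odd order. The coroot of a root $\alpha+\beta$ is a $\mathbb Z[\frac12]$-combination of $\alpha^\vee$ and $\beta^\vee$. So $\Sigma_\theta$ is closed, and defines a connected reductive subgroup $\bK\ge\bT$ with $G_\kappa\le K$. By \cite[Proposition~5.11]{DL}, $\theta$ extends uniquely to a linear character of $K$ that is trivial on unipotent elements. Its restriction to $G_\kappa$ is as required.

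There remains the case that $e=4$, $q$ is odd and $\theta$ has order $2$. Here $O_2(T)\cong C_2^2$. Let $t$ be the involution in $\ker\theta$. As $\Phi_4^2$ divides the order polynomial of $\bK=C_\bG(t)$, we have $\bK\cong\mathrm{Spin}_9$. So $(\bT,t)$ is unique up to $G$-conjugacy, and we may use the following model.

Take $\bK\ge\bT=\bT_0$, with images $\bar\bK=\mathrm{SO}_9$ and $\bar\bT$. Then $N_{\bar\bK}(\bar\bT)=\bar\bT\rtimes W(B_4)$, with a complement defined over $\mathbb F_p$. Let $w\in W(B_4)$ be the product of two disjoint negative $2$-cycles. These are conjugate, so $w$ has trivial spinor norm and lifts to some $\dot w\in\bK^{F_p}$. Take $F=F_q\circ\ad(\dot w)$. Then $A_\kappa=G_\kappa\langle F_p\rangle$, and $F_p$ acts trivially on
\[
\bar N=N_{\bar K}(\bar\bT)/O_{2'}(\bar T)\cong(C_2\times C_4)\wr C_2 .
\]
The two factors $C_2$ of the base group generate $O_2(\bar T)$. The image $N$ of $G_\kappa$ has index $2$ in $\bar N$ and meets $O_2(\bar T)$ in the image of $T$, which has order $2$. Being normal, $N$ contains neither factor $C_2$. It therefore meets the two factors $C_2\times C_4$ in complements $N_1,N_2$ to $C_2$. The subgroup $N_1N_2$ is normal of index $4$ in $N$ and meets $O_2(\bar T)$ trivially. As $N/N_1N_2$ is abelian, $\theta$ extends to $N$, and any such extension is fixed by $F_p$.
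\end{proof}

\section{The Brauer characters of $F_4(q)$}

\subsection{Elements of order $3$}\label{three}
In this subsection $\ell=3$. Let $\bS$ be a Sylow $e$-torus of $\bG$. It is a maximal torus, and $\bS[3]\le G$. The space $\bS[3]\cong Y(\bS)/3Y(\bS)$ carries a non-degenerate $W$-invariant quadratic form with values $1$ and $2$ on the coroots. The group $W$ acts faithfully, and its order $1152=|\mathrm O_4^+(3)|$ does not divide $|\mathrm O_4^-(3)|=1440$. Thus $W=\mathrm O_4^+(3)$.

By Witt's theorem there are three orbits of non-zero vectors. The anisotropic vectors are the elements $\beta^\vee(\omega)$, with $\beta$ a root and $\omega$ of order $3$. As $|\langle\alpha,\beta^\vee\rangle|\le2$ for all roots $\alpha$, such an element has the same centralizer as the image of $\beta^\vee$. This is a proper Levi subgroup.

The isotropic vectors lie in a single $G$-class, denoted by $3\mathrm C$. For $z\in3\mathrm C$ we have
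\[
\bH:=C_\bG(z)=\bH_1\circ\bH_2,\qquad H_i\cong\SL_3^\eps(q),\qquad Z(\bH_i)=\langle z\rangle ,
\]
where one factor has long roots and the other short roots. Every $A_2$-subsystem $\Psi$ is the root system of such a factor, the other one being $\Psi^\perp$. The group $M:=N_G(\langle z\rangle)=H.2$ induces graph automorphisms on both factors.

An element of order $3$ in $W$ either has characteristic polynomial $\Phi_3^2$, or is a \emph{rotation}, that is, a Coxeter element of an $A_2$-subsystem $\Psi$. The fixed space of a rotation on $\bS[3]$ is the plane spanned by the coroots of $\Psi^\perp$.

If $\bT$ is an $F$-stable maximal torus, then $F$ acts on $Y(\bT)$ as $\eps qw_\bT$ with $w_\bT$ in the Weyl group. Let $m(\bT)$ be the multiplicity of $\Phi_3$ in the characteristic polynomial of $w_\bT$. We recall two facts from~\cite{Ca}. If $m(\bT)=1$, then $w_\bT$ is the product of a rotation of some $\Psi$ and at most one reflection of $\Psi^\perp$. If $m(\bT)=2$, then $C_W(w_\bT)\cong C_3\times\SL_2(3)$.

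\subsection{The number of invariant Brauer characters}

\begin{prop}\label{basic}
Let $b$ be an $\ell$-block of $G$ and $\sigma\in A_b$. Then
\[
|\IBr(b)^\sigma|=|(\Irr(b)\cap\cE(G,\ell'))^\sigma|-\delta,
\]
where $\delta=2$ if $\ell=3$ and $b$ is the principal block, and $\delta=0$ otherwise.
\end{prop}

\begin{proof}
The map $d^1\colon\mathbb C\,\cE(G,\ell')\to\mathbb C\IBr(G)$ is $A$-equivariant and preserves blocks, and we compare the traces of $\sigma$. By~\eqref{GH} we may assume $\ell=3$. We show that the map is onto, and that its kernel $\mathcal N$ has dimension $2$, lies in the principal block, and is fixed pointwise by $A$.

Let $\mathcal I$ be the span of the class functions Lusztig induced from proper Levi subgroups. Call a class function \emph{absolutely cuspidal} if it is orthogonal to $\mathcal I$. An irreducible character outside $\cE(G,3')$ lies in $\mathcal I$. Indeed, its semisimple label is either not isolated, or has centralizer of type $A_2\tilde A_2$, in which case the character is uniform.

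Now \eqref{GH} applies to all proper Levi subgroups, and $d^1$ commutes with Lusztig induction and restriction. It follows that our map is onto, and that $\mathcal N$ is the space of all absolutely cuspidal functions $f$ with $d^1f=0$.

By~\eqref{commute}, such an $f$ has $d^xf=0$ for all $3$-elements $x$ whose centralizer lies in a proper Levi subgroup. This leaves $x\in3\mathrm C$. The same formula then shows that $d^z$ maps $\mathcal N$ isomorphically onto the space of absolutely cuspidal functions on $H$ supported on $3'$-elements.

These functions are supported on unipotent elements, since the centralizer in $\bH$ of a non-trivial semisimple $3'$-element is a proper Levi subgroup. The proper Levi subgroups of $\bH$ have type $A$ and connected centre, so all their class functions are uniform. A unipotently supported function is thus absolutely cuspidal if and only if it is orthogonal to the Green functions. In type $A$ these span the functions that are constant on geometric unipotent classes. Non-regular unipotent elements of $\bH$ have connected centralizers, and a regular one $u$ has component group $\langle z\rangle$. Hence $\mathcal N$ consists of the functions on the three $G$-classes in the $\bG$-class of $zu$ whose values add up to zero.

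This $\bG$-class is $\sigma_1$-stable, so it contains a $\sigma_1$-fixed element. The component group of its centralizer is generated by its semisimple part, and is thus centralized by $\sigma_1$. So $\sigma_1$ fixes each of the three classes.

Finally, the union of the Lusztig series of $H$ labelled by $3$-elements is the principal block, by~\cite{FS}. Any other character of $H$ is, up to sign, Lusztig induced from a proper Levi subgroup. So $d^z\mathcal N$ lies in the principal block of $H$. By Brauer's second and third main theorems, $\mathcal N$ lies in that of $G$.
\end{proof}

\section{Radical subgroups and weights of $F_4(q)$}

In this section we attach to each weight of $G$ a class of cuspidal pairs. The construction is $A$-equivariant.

\subsection{Three types of radical subgroups}
Call an $e$-split Levi subgroup \emph{admissible} if $\ell>3$ or if it has no component of type $A_2$. From now on, type $A_2$ allows either root length.

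\begin{lem}\label{types}
{\rm(a)} Let $\bL$ be admissible. Then $\bL=C_\bG(O_\ell(Z(L)))$. If $\lambda\in\cE(L,\ell')$, then all constituents of $R_\bL^\bG\lambda$ lie in $\bl(\lambda)^G$.

{\rm(b)} Let $R$ be a radical $\ell$-subgroup of $G$ and $E=\Omega_1(Z(R))$. Exactly one of the following holds.
\begin{itemize}
\item[(I)] $R=O_\ell(Z(L))$ for an admissible $\bL$.
\item[(II)] $\ell=3$ and $z\in E\le\bH_i$ for some $z\in3\mathrm C$ and $i\in\{1,2\}$. In this case $\langle z\rangle$ is determined by $E$, so $N_G(R)\le M$.
\item[(III)] $\ell=3$, the group $E$ is not cyclic, and $E\setminus\{1\}\subseteq3\mathrm C$.
\end{itemize}
\end{lem}

\begin{proof}
In a Levi subgroup of $\bG$ for which $\ell$ is good, centralizers of $\ell$-elements are Levi subgroups.

Let $\ell>3$. The Sylow $\ell$-subgroups of $G$ are abelian, the centralizers in $\bG$ of $\ell$-subgroups are $e$-split Levi subgroups, and each $e$-split $\bL$ is the centralizer of $O_\ell(Z(L))$; see \cite[Section~2]{Ma} and \cite[Proposition~13.19]{CE}. This gives~(b), and (a) follows by repeated use of Lemma~\ref{blocks}(a).

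Let $\ell=3$ and let $\bL\ge\bS$ be admissible. The roots $\beta$ orthogonal to those of $\bL$ span a space of dimension $\dim Z(\bL)$. Hence $\bL$ is the centralizer of the corresponding elements $\beta^\vee(\omega)$, and (a) again follows from Lemma~\ref{blocks}(a).

For (b), we may assume that $E$ contains an element of order $3$ outside $3\mathrm C$. Then $\bL=C_\bG(E)$ is a proper Levi subgroup with $E\le Z(\bL)$. So $E$ is $\bG$-conjugate to a subgroup of $\bS[3]$. As $\bL$ is connected, it is even $G$-conjugate to one, and $\bL$ is $e$-split. Moreover $O_3(Z(L))\le Z(R)$, since $R$ is radical.

If $\bL$ has a component of type $A_2$, then the centre of that component lies in $E$, and (II) holds. Otherwise $Z([\bL,\bL])$ is a $2$-group, so $R=O_3(Z(L))\times(R\cap[\bL,\bL])$. The second factor is normal in $R$ and meets $E$ trivially, so (I) holds.

In case (II), $E$ is $\langle z\rangle$ or the $3$-torsion of a maximal torus of $\bH_i$. So $C_\bG(E)$ has a component of type $A_2$, and all such components have centre $\langle z\rangle$. The three cases are therefore mutually exclusive.
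\end{proof}

The type of a weight is the type of its subgroup.

\subsection{Weights of type I}
We say that $(\bL,\lambda)$ has \emph{central defect} if $\lambda\in\Irr^0(L/O_\ell(Z(L)))$. For a toral pair $\kappa$ given by $(\bT,\theta)$, and $\ell=3$, put $m(\kappa)=m(\bT)$.

\begin{lem}\label{defect}
Let $\bL$ be $e$-split and $\lambda\in\Irr(L)$. If $\kappa=(\bL,\lambda)$ has central defect, then $\kappa$ is a cuspidal pair and $\bL$ is admissible. A cuspidal pair $\kappa$ has central defect unless $\ell=3$ and either
\begin{itemize}
\item[(i)] $\kappa$ is toral with $m(\kappa)>0$, or
\item[(ii)] $\bL=\bG$ and $\lambda$ is unipotent of positive defect.
\end{itemize}
The pairs in {\rm(i)} and {\rm(ii)} do not have central defect.
\end{lem}

\begin{proof}
Every block of $L$ meets $\cE(L,\ell')$ \cite[Theorem~9.12]{CE}. A character of central defect is the only one in its block that is trivial on $O_\ell(Z(L))$. So we may assume that $\lambda\in\cE(L,\ell')$. By the degree formula, central defect then means that
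\[
|Z^\circ(\bL_s)^F:Z(\bL^*)^F|\cdot|[\bL_s,\bL_s]^F|/\lambda_s(1)
\]
is prime to $\ell$. This number is a product of a power of $q$, of values $\Phi_d(q)$, and of primes that are bad for $\bL_s$. The pair is cuspidal if and only if $\Phi_e$ does not occur \cite[Proposition~2.4]{BMM}. This proves the lemma for $\ell>3$.

Let $\ell=3$, and let $\kappa$ be cuspidal with $\bL_s\ne\bG^*$. The only possible factor divisible by $3$ is $\Phi_3(\eps q)$. By Subsection~\ref{pairs} it can only come from $Z^\circ(\bL_s)$. If it occurs, $\bL_s$ is a torus, because no element of $W$ has characteristic polynomial $\Phi_3\Phi_4$ or $\Phi_3\Phi_6$. Finally, if $\bL$ has a component of type $A_2$, then $\kappa$ is toral and $m(\kappa)=1$.
\end{proof}

A weight $(O_\ell(Z(L)),\varphi)$ of type I thus lies above a cuspidal pair $\kappa=(\bL,\lambda)$ of central defect, and we attach it to $\kappa$. By Lemma~\ref{types}(a), the set $\cE(\kappa)$ and these weights belong to the block $\bl(\lambda)^G$.

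For the rest of this section let $\ell=3$, and put $\kappa_0=(\bS,1)$.

\subsection{Weights of type II}\label{typeII}
We first describe the weights of $P=\PGL_3^\eps(q)$. Let $P'=\mathrm{PSL}_3^\eps(q)$, a subgroup of index $3$. Let $\Gamma\le\Aut(P)$ be generated by $P$, the field automorphisms and the inverse transpose map.

\begin{lem}\label{PGL}
The $3$-blocks of $P$ correspond to the classes of reduced pairs $(\bT,\theta)$. The block of $(\bT,\theta)$ contains the constituents of $R_\bT\theta$ and has $k(W_P(\bT,\theta))$ weights. These are extendible in $\Gamma$, and fixed by the stabilizer of the block in $\Gamma$.

If $\theta\ne1$, their subgroup is $O_3(T)$, which is not contained in $P'$. If $\theta=1$, two of them belong to a Sylow subgroup. The third one, denoted by $\mathrm{St}$, belongs to the image $C_3^2\le P'$ of an extraspecial subgroup $3^{1+2}$ of $\SL_3^\eps(q)$.
\end{lem}

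\begin{proof}
The description of the blocks and weights is the case $n=3$ of \cite{FS,AF,An}. We prove the statements on $\Gamma$.

The character of $\mathrm{St}$ is the Steinberg character of $N_P(R)/R\cong\SL_2(3)$. It extends to $\Aut(R)=\GL_2(3)$, and hence to $N_\Gamma(R)$.

Let $\bT$ be the diagonal torus. Then $N_\Gamma(\bT)=T\rtimes(\fS_3\times B)$, where $B$ is generated by the field automorphisms and the inverse transpose map. So each $\theta$ has an extension $\tilde\theta$ to its stabilizer which is trivial on the complement. For $\theta\ne1$, the weight characters are induced from the restrictions of $\tilde\theta$ and $\tilde\theta\cdot\mathrm{sgn}$ to $N_P(\bT)_\theta$. The normalizer in $\Gamma$ of the Sylow subgroup $O_3(T)\rtimes C_3$ lies in $N_\Gamma(\bT)$, and its two weight characters are the restrictions of $1$ and $\mathrm{sgn}$. The claims follow in these cases.

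For any other torus the block has one weight, and it suffices to show that its stabilizer in $\Gamma/P$ is cyclic. If not, then $\eps=1$, $q=q_0^2$, and the regular semisimple label $s\in\SL_3(q)$ is conjugate to both $s^{-1}$ and $s^{q_0}$. Its eigenvalues are then $1,x,x^{-1}$ with $x^{q_0}=x^{\pm1}$. So they lie in $\mathbb F_q$, a contradiction.
\end{proof}

The group $\bar H=H/\langle z\rangle$ has index $3$ in $(\bH/\langle z\rangle)^F=P_1\times P_2$, where $P_i\cong P$. It meets $P_i$ in $P_i'$. The group $\tilde M=N_A(\langle z\rangle)$ acts on $P_1\times P_2$ through $\Gamma\wr C_2$. By Lemma~\ref{PGL} and tensor induction, all weights of $P_1\times P_2$ are extendible in $\Gamma\wr C_2$. Lemma~\ref{index} now gives the following.

\begin{itemize}
\item[(H1)] The blocks of $H$ correspond to the $H$-classes of reduced pairs $(\bT,\theta)$ of $\bH$, that is, to pairs of blocks of $P$.
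\item[(H2)] Each pair of weights of $P$ gives one weight of $H$, except that $(\mathrm{St},\mathrm{St})$ gives three.
\item[(H3)] All weights of $H$ are extendible in $\tilde M$. Hence an $M$-fixed weight $\omega$ of $H$ gives two weights of $M$, both fixed by $\tilde M_\omega$. An $M$-orbit of length two gives one weight of $M$.
\end{itemize}

Write $w_\bT=w_1w_2$ and $\theta=\theta_1\theta_2$ according to the two factors. Call the $i$th factor \emph{unipotent} if $\theta_i=1$, and \emph{Coxeter} if $w_i$ has order $3$. Call the reduced pair, and its block, \emph{special} if some factor is unipotent or exactly one factor is Coxeter.

\begin{lem}\label{special}
The weights of $G$ of type {\rm II} are the weights of $M$ lying above special blocks of $H$.
\end{lem}

\begin{proof}
By Lemma~\ref{types} we must decide when $E=\Omega_1(Z(R))$ lies in $\bH_1$ or $\bH_2$. If the first factor is unipotent, then $R$ contains an irreducible subgroup $3^{1+2}$ of $\bH_1$, so $E\le\bH_2$.

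If no factor is unipotent, then $R=O_3(T)$, and $E$ is the fixed space of $w_\bT$ on $\bT[3]$. If just the first factor is Coxeter, then $w_1$ is a power of $w_\bT$, so $E\le\bH_2$. If both are Coxeter, then $|E|=9$ and $E\cap\bH_i=\langle z\rangle$. If neither is, then $w_\bT^2=1$, so $E$ is non-degenerate. As $z\in E$ is orthogonal to $\bT[3]\cap\bH_i$, we get $E\not\le\bH_i$.
\end{proof}

For a special pair we have $z\in\bT_{\Phi_e}$, since some factor is not Coxeter. Hence $C_\bG(\bT_{\Phi_e})\le\bH$, and the pair is also reduced in $\bG$. We attach the corresponding weights of $G$ to the toral cuspidal pair $\kappa$ that it defines. By Lemma~\ref{blocks}(b), applied to $z$, their block contains $\cE(\kappa)$.

\begin{prop}\label{countII}
{\rm(a)} There are $19$ weights of type {\rm II} attached to $\kappa_0$. Elements of $G\langle F_p\rangle$ fix all of them, and the other elements of $A$ fix~$7$.

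{\rm(b)} Let $\kappa$ be toral and not conjugate to $\kappa_0$. The number of weights of type {\rm II} attached to $\kappa$ is
\[
k(W(\kappa))-|\Irr^0(W(\kappa))|,\qquad k(W(\kappa)),\qquad 0
\]
for $m(\kappa)=0,1,2$, respectively. If it is not zero, then $A_\kappa$ fixes all these weights and all irreducible characters of $W(\kappa)$.
\end{prop}

\begin{proof}
(a) The principal block of $H$ has $8+3$ weights, and $M$ fixes the first eight. The other three form a regular orbit of $(P_1\times P_2)/\bar H$. As $M$ inverts this group, it fixes exactly one of them. So $M$ has $8\cdot2+2+1=19$ weights above this block.

By (H3) they are all fixed by the elements of $\tilde M$ that preserve $\bH_1$ and $\bH_2$. The other elements interchange the two factors, and so fix two of the eight pairs. They fix $2\cdot2+2+1=7$ weights.

(b) Let $\kappa$ be given by $(\bT,\theta)$, so $\theta\ne1$. Suppose that this pair is special in $\bH$. Its two factors are of different kinds, so no element of $\tilde M$ stabilizing its block interchanges them. By Lemma~\ref{PGL} and (H2), the block has $k(W_H(\bT,\theta))$ weights, all fixed by its stabilizer. The group $W_H(\bT,\theta)$ is a product of two factors of the form $1$, $C_2$ or $\fS_3$, so its irreducible characters are invariant in $W_M(\bT,\theta)$. By (H3) we obtain $k(W_M(\bT,\theta))$ weights of $M$, all fixed by $N_{\tilde M}(\bT)_\theta$.

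It remains to determine, up to $W(\kappa)$-conjugacy, the $G$-conjugates of $\bH$ in which $(\bT,\theta)$ is special. If $m(\kappa)=2$ there are none, as both factors would be Coxeter.

If $m(\kappa)=1$ there is exactly one. Its root system is $\Psi\cup\Psi^\perp$, where the $3$-part of $w_\bT$ is a rotation of $\Psi$. So $W(\kappa)=W_M(\bT,\theta)$. By Lemma~\ref{coxeter} this equals $W_H(\bT,\theta)$, which is $1$, $C_2$ or $\fS_3$. These groups have no outer automorphisms.

Let $m(\kappa)=0$. Then a special pair has exactly one unipotent factor, whose rotations generate a subgroup of order $3$ in $W(\kappa)$. Conversely, let $c\in W(\kappa)$ have order $3$. An element with characteristic polynomial $\Phi_3^2$ fixes no non-trivial character of $3'$-order. So $c$ is a rotation of some $\Psi$, and $|W(\kappa)|_3=3$. As $c$ fixes $\theta$, we have $\Psi\subseteq\Sigma_\theta$. The element $w_\bT$ commutes with $c$, so it preserves the plane of $\Psi$ and its orientation. It has a non-zero fixed vector there, since the pair is reduced, and so acts trivially on that plane. Thus $\Psi\cup\Psi^\perp$ defines a $G$-conjugate of $\bH$ in which $\Psi$ is a unipotent factor.

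By Sylow's theorem there is therefore one class if $3$ divides $|W(\kappa)|$, and none otherwise. In the first case $W_M(\bT,\theta)=N_{W(\kappa)}(\langle c\rangle)$. By Brauer's theory of blocks of defect one~\cite{Br}, the number of irreducible characters of this normalizer equals the number of irreducible characters of $W(\kappa)$ of degree prime to $3$. This is the asserted number.

Finally, $\Sigma_\theta$ is dual to the root system of the centralizer of a non-trivial $3'$-element of $G^*$, and it contains $\Psi$. By the extended Dynkin diagram it has type $X$ or $X+A_1$, with $X\in\{A_2,A_3,B_3,C_3,C_4\}$. As the pair is reduced, $w_\bT$ stabilizes a base of $\Sigma_\theta$. The graph automorphisms of $A_2$ and $A_3$ centralize no element of order $3$, so $W(\kappa)=W(\Sigma_\theta)$. No element of $N_A(\bT)_\theta$ interchanges long and short roots, since all rotations in $W(\kappa)$ are conjugate. So these elements induce automorphisms of the root system $\Sigma_\theta$. For the types listed, such automorphisms act on $W(\Sigma_\theta)$ as inner ones.
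\end{proof}

\subsection{Weights of type III}
The subgroup $3^3.\SL_3(3)$ in the next proof is classical; see~\cite{Gr}.

\begin{prop}\label{countIII}
The weights of type {\rm III} are the following.

{\rm(a)} Three $A$-fixed weights of the principal block, which we attach to $\kappa_0$. Two have $N_G(R)/R\cong\GL_2(3)$ and $N_A(R)\le N_A(\bS)$. The third has $N_G(R)/R\cong\SL_3(3)$.

{\rm(b)} One weight for each class of toral pairs $\kappa$ with $m(\kappa)=2$, which we attach to $\kappa$. Here $\cE(\kappa)$ consists of one character, lying in the block of this weight.
\end{prop}

\begin{proof}
Let $E_2\le E$ have order $9$. As $\bH$ is connected, $E_2$ lies in a maximal torus $\bT$, where it is a totally isotropic plane. These planes form one $W$-orbit. The stabilizer of $E_2$ is $\langle c\rangle\rtimes\GL_2(3)$, where $\langle c\rangle$ has order $3$ and is the pointwise stabilizer. Hence $C_\bG(E_2)=\bT\langle\dot c\rangle$, the torus $\bT$ is $F$-stable, and $w_\bT\in\langle c\rangle$.

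By Subsection~\ref{three}, $c$ is not a rotation, so $C_\bT(c)=E_2$. All elements of $\bT\dot c$ are $\bT$-conjugate, and they have the same cube in $E_2$. A lift of $-1\in W$ stabilizes this coset and inverts $E_2$. So the cube is $1$.

\emph{Suppose that $E=E_2$ and $w_\bT=1$.} We may take $\bT=\bS$, and $E$ is unique up to $G$-conjugacy. The radical subgroup $R$ contains $O_3(S)$ properly, so it is a Sylow subgroup of $C_G(E)=S\langle\dot c\rangle$. It is self-normalizing in this group, and $C_G(R)=E$. The Frattini argument gives $N_G(R)/R\cong\GL(E)$. This group has two characters of defect zero. They are $N_A(R)$-invariant, as $N_A(R)$ acts through $\GL(E)$. The weights belong to the principal block, since $C_G(R)\le R$.

\emph{Suppose that $E=E_2$ and $w_\bT\neq1$.} This means that $m(\bT)=2$ and $E=O_3(T)$. The Sylow $3$-subgroups of $C_G(E)$ are elementary abelian, so $R=E$. We have $N_G(R)/T\cong C_3\times\SL_2(3)$, whose only involution inverts the group $T$ of odd order. So the stabilizer in this quotient of any $\theta\in\Irr(T/R)$ is trivial or has a non-trivial normal $3$-subgroup.

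The weights are therefore induced from the $\theta$ in general position. These are the $\theta$ for which $(\bT,\theta)$ is reduced, and then $\kappa=(\bG,\pm R_\bT^\bG\theta)$. The claim on blocks follows by applying Lemma~\ref{blocks}(b) to two generators of $E$ in turn.

\emph{Suppose that $E>E_2$.} Then $E=\langle E_2,\dot c\rangle$. This group is unique up to $\bG$-conjugacy and self-centralizing in $\bG$, so $R=E$. Conversely, such a subgroup exists in $N_G(\bS)$. It lies in no torus, so by the proof of Lemma~\ref{types} all its non-trivial elements lie in $3\mathrm C$.

The group $N_\bT(E)$ induces all transvections with axis $E_2$, and every plane in $E$ can serve as $E_2$. An element inverting $E_2$ centralizes $\dot c$ modulo $\bT$, so $-1$ is not induced on $E$. Hence $N_\bG(E)/E\cong\SL_3(3)$.

By the Lang--Steinberg theorem, the $G$-classes of such subgroups of $G$ correspond to the orbits of $\SL_3(3)$ on $E$ under $F$-conjugation. The stabilizers are the groups $N_G(R)/R$. This affine action has a fixed point, because a non-trivial orbit of $\SL_3(3)$ on at most $27$ points has length $13$ or $26$. So the orbits have lengths $1$ and $26$. The first gives one weight, with the Steinberg character. The second gives none, since its stabilizer has a non-trivial normal $3$-subgroup.
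\end{proof}

\section{The equivariant weight count for $F_4(q)$}

\begin{thm}\label{main}
Equation~\eqref{star} holds for every $\ell$-block $b$ of $G=F_4(q)$ with non-cyclic defect groups.
\end{thm}

\begin{proof}
Let $\Alp(\kappa)$ be the set of weights attached to the class of the cuspidal pair $\kappa$. These sets partition $\Alp(G)$. We have seen that $\cE(\kappa)$ and $\Alp(\kappa)$ belong to one and the same block. By Theorem~\ref{HC} and Proposition~\ref{basic}, we must show that
\begin{equation}\label{sum}
\sum_\kappa|\Irr(W(\kappa))^\sigma|-\delta=\sum_\kappa|\Alp(\kappa)^\sigma| .
\end{equation}
The sums run over the $\sigma$-stable classes of cuspidal pairs belonging to $b$. In each summand, $\sigma$ is adjusted by an inner automorphism so as to fix $\kappa$.

Let $\kappa=(\bL,\lambda)$ be such a pair, of central defect. If $\Phi_e^2$ did not divide the order polynomial of $Z(\bL)$, then $O_\ell(Z(L))$ would be cyclic and $W(\kappa)$ an $\ell'$-group. So $O_\ell(Z(L))$ would be a cyclic defect group of $b$. Hence Theorem~\ref{extend} applies. By Gallagher's theorem, the weights of type I in $\Alp(\kappa)$ are in $A_\kappa$-equivariant bijection with $\Irr^0(W(\kappa))$. This proves~\eqref{sum} for $\ell>3$.

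Let $\ell=3$. If $\kappa$ has central defect and is not toral, then $\bL$ has type $B_2$. So $W(\kappa)$ is a $2$-group, and the two summands for $\kappa$ agree. If $\kappa$ is toral and not conjugate to $\kappa_0$, they agree by Proposition~\ref{countII}(b) when $m(\kappa)\le1$, and by Proposition~\ref{countIII}(b) when $m(\kappa)=2$.

By Lemma~\ref{defect} this leaves $\kappa_0$ and the $e$-cuspidal unipotent characters of $G$ of positive defect. There are three of the latter. They lie in the principal block \cite[p.~349]{En} and are fixed by $A$ \cite[Theorem~2.5]{Ma08}. The group $W=W(\kappa_0)$ has $25$ irreducible characters, four of which have defect zero. Its graph automorphism fixes $11$ of them, including two of defect zero. By Propositions~\ref{countII}(a) and~\ref{countIII}(a), what remains of~\eqref{sum} is
\begin{align*}
25+3-2&=4+19+3&&\text{if }\sigma\in G\langle F_p\rangle,\\
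11+3-2&=2+7+3&&\text{otherwise.}
\end{align*}
Both equations hold.
\end{proof}

With Lemma~\ref{criterion}, this proves the Main Theorem for $q>2$.

\section{The double cover of $F_4(2)$}

Let $G=F_4(2)$ and $\hat G=2.G$, with centre $\langle j\rangle$. A hat denotes inverse images in $\hat G$. Let $\sigma=\sigma_1$, lifted to an automorphism of $\hat G$ of order $2$. We identify the $\ell$-subgroups of $G$ and $\hat G$. Characters, blocks and weights are called \emph{faithful} if they are non-trivial on $j$.

\subsection{Brauer characters}
The decomposition matrices of $\hat G$ are published in \cite{Hi,BHLL}; see also~\cite{HL}. The action of $\sigma$ on $\Irr(\hat G)$ is given in the Atlas~\cite{At}. These tables give the following data on the faithful blocks with non-cyclic defect groups. We quote the numbers as they were read off in~\cite{AHL}, and have not recomputed them.
\[
\begin{array}{cccc}\hline
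\ell&\text{defect}&|\IBr(b)|&|\IBr(b)^\sigma|\\\hline
7&2&21&9\\
5&2&16&4\\
3&6&17&9\\
3&2&5&\text{two blocks, interchanged by }\sigma\\\hline
\end{array}
\]
We show that the weights give the same numbers. Facts on subgroups, multipliers and character degrees are taken from~\cite{At}.

\subsection{The centralizer of $\sigma$}
Let $C=G^\sigma={}^2F_4(2)$. Let $\mu$ be its linear character whose kernel is the Tits simple group $C'$.

\begin{lem}\label{mu}
The group $\hat C$ has a faithful linear character. An element $x\in\hat C$ is fixed by $\sigma$ if $\mu(x)=1$, and is mapped to $xj$ otherwise.
\end{lem}

\begin{proof}
The Schur multiplier of $C'$ is trivial. So $C'$ embeds as a normal subgroup of index $4$ in $\hat C$, which gives the first claim. The map $x\mapsto x^{-1}\sigma(x)$ is a homomorphism $C\to\langle j\rangle$, and we must show that it is non-trivial.

The group $\hat G$ has a unique irreducible character of degree $52$. It is real and extends to $\hat G\langle\sigma\rangle$. The non-trivial irreducible characters of $C'$ of degree at most $52$ form two complex conjugate pairs, of degrees $26$ and $27$, and the first pair is fused in $C$. So this character restricts irreducibly to $\hat C$. If $\sigma$ centralized $\hat C$, it would act as a scalar and hence centralize $\hat G$.
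\end{proof}

\subsection{The primes $5$ and $7$}
All weights in question belong to a Sylow subgroup $D$.

For $\ell=7$ we have $N_G(D)/D\cong C_3\times\SL_2(3)$ and $N_A(D)/D\cong C_3\times2.\fS_4$. The first group has quaternion Sylow $2$-subgroups and no subgroup of index $2$. So $N_{\hat G}(D)$ has a unique faithful linear character of $2$-power order. Multiplication by it identifies the faithful weights equivariantly with the $21$ irreducible characters of $C_3\times\SL_2(3)$. Of these, $3\cdot3=9$ are invariant.

For $\ell=5$ we may take $N_G(D)=5^2{:}4\fS_4\le C$, meeting $C'$ in $5^2{:}4\mathfrak A_4$. By Lemma~\ref{mu} the faithful weights correspond to the $16$ irreducible characters of $4\fS_4$, with $\sigma$ acting as multiplication by $\mu$. The group $4\mathfrak A_4=C_4\circ\SL_2(3)$ has $14$ irreducible characters. So the number $n$ of fixed weights satisfies $2n+(16-n)/2=14$, whence $n=4$.

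\subsection{The prime $3$}
The subgroup $B_4(2)\cong\mathrm{Sp}_8(2)$ of $G$ has trivial Schur multiplier. So the cover splits over every subgroup whose Sylow $2$-subgroups are conjugate to subgroups of $B_4(2)$. We go through the radical subgroups found in Section~6.

Weights of type I with cyclic subgroup belong to blocks of cyclic defect. As $O_3(\SL_2(2))\neq1$, the other radical subgroups of type I have $\bL$ of type $B_2$ or $\bL=\bS$. In the first case $N_G(\bL)\le B_4(2)$ and $N_G(\bL)/R\cong\fS_6\times D_8$. The two characters of degree $9$ of $\fS_6$ give two faithful blocks of defect $2$, with five weights each. All remaining weights have $|R|>9$, and so belong to the block of defect $6$.

The group $N_G(\bS)$ has a subgroup of index $3$ in $B_4(2)$, so the cover splits over it. Its faithful linear characters form an affine plane over $\mathbb F_2$, whose translation group is the group of linear characters of $W$. The outer automorphism acts on this plane as an involution with non-trivial linear part. It therefore fixes some point $\nu$.

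Multiplication by $\nu$ shows that a subgroup $R$ with $N_A(R)\le N_A(\bS)$ contributes the same numbers as in $G$. This applies to $S$, to a Sylow subgroup $D$, and to the subgroup with automizer $\GL_2(3)$. By Section~6 they have $4$, $8$ and $2$ weights, of which $2$, $4$ and $2$ are fixed. The subgroup with automizer $\SL_3(3)$ has one faithful weight, as $\SL_3(3)$ has trivial Schur multiplier. So far we have $15$ weights, $9$ of them fixed.

The subgroup of order $9$ of type III is not radical for $q=2$, as its centralizer has order $27$. So the only radical subgroup left is $R=O_3(M)=3^{1+4}$. Here $M/R=(Q_1\times Q_2).\fS_3$, where $Q_i\cong Q_8$ is the image of $H_i=\mathrm{SU}_3(2)$.

\begin{lem}
There are exactly two faithful weights with subgroup $O_3(M)$, and $\sigma$ interchanges them.
\end{lem}

\begin{proof}
Let $K$ be the inverse image of $Q_1\times Q_2$ in $\hat M/R$, and let $D/R=\langle t\rangle$. As $Q_8$ has trivial Schur multiplier, $[\hat Q_i,\hat Q_i]=\langle z_i\rangle$ has order $2$. The group $Z=\langle j,z_1,z_2\rangle\cong C_2^3$ is central in $K$. We have $K/Z=N\oplus N$, where $N$ is the two-dimensional simple $\mathbb F_2\fS_3$-module.

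Commutators between $\hat Q_1$ and $\hat Q_2$ define an invariant pairing $N\times N\to\langle j\rangle$. We claim that it is non-zero. Choose $z\in C$. Then $C_C(z)=\{x\sigma(x):x\in H_1\}$ has order $216$, while $|C_{C'}(z)|=108$. So $\mu(x\sigma(x))=-1$ for some $2$-element $x\in H_1$. By Lemma~\ref{mu}, a lift $\hat x$ satisfies $\sigma(\hat x)\hat x\neq\hat x\sigma(\hat x)$. This proves the claim, so the pairing is the symplectic form $\beta$ of $N$.

Let $\zeta\in\Irr(Z)$ be faithful, with $\zeta(z_i)=(-1)^{a_i}$. Its commutator form on $N\oplus N$ is
\[
\begin{pmatrix}a_1\beta&\beta\\ \beta&a_2\beta\end{pmatrix}.
\]
Unless $a_1=a_2=1$, this form is non-degenerate. Then $K$ has one irreducible character above $\zeta$. It is $t$-invariant, and gives no weight.

If $a_1=a_2=1$, the radical of the form is the diagonal $\Delta$. Then there are four characters above $\zeta$. They have degree $2$ and are distinguished by their restrictions to the inverse image of $\Delta$. The element $t$ fixes one of them and permutes the other three. This orbit gives exactly two weights.

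Choose a $2$-element $\tau\in N_A(D)\setminus G$ centralizing $t$. The group $N_G(D)/D$ is abelian of order $8$. The element $\tau$ fixes four of its characters, and hence four of its elements. Only two of these lie in the subgroup $Z(Q_1)\times Z(Q_2)$, which is the kernel of the action on $\langle t\rangle$. So there is a $2$-element $\gamma\in N_G(D)$ which inverts $t$ and commutes with $\tau$. Since $\nu$ is invariant, $\tau$ also fixes the lifts of $\gamma$.

As $\tau$ commutes with $t$, it fixes all three characters in the orbit. Let $\rho$ be the one fixed by $\gamma$. The two weights are induced from the two extensions of $\rho$ to $K\langle\hat\gamma\rangle$. Consider the homomorphism $\pi\colon K\langle\hat\gamma,\hat\tau\rangle\to\PGL_2(\mathbb C)$ defined by $\rho$. The group $\pi(K)\cong(N\oplus N)/\Delta$ is a self-centralizing four-group.

On $N\oplus N$, the element $\tau$ commutes with $\fS_3$ and interchanges the summands, so it is the flip. Thus $\pi(\hat\tau)\in\pi(K)$. If $\pi(\hat\tau)=1$, then $\rho$ would be trivial on the $t$-stable subgroup $[K,\tau]$, which maps onto $\Delta$. This would force $\rho^t=\rho$. So $\pi(\hat\tau)$ is an involution.

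Also $\pi(\hat\gamma)$ is an involution outside $\pi(K)$, since $\hat\gamma^2\in Z$ and $\gamma$ acts non-trivially on $N$. Distinct commuting involutions of $\PGL_2(\mathbb C)$ lift to anticommuting matrices. Hence $\tau$ interchanges the two extensions of $\rho$.
\end{proof}

The block of defect $6$ thus has $17$ weights, $9$ of them fixed. So \eqref{star} holds for the faithful blocks of $\hat G$ with non-cyclic defect groups. Together with Theorem~\ref{main} and Lemma~\ref{criterion}, this completes the proof of the Main Theorem.

\begin{thebibliography}{99}

\bibitem{Al} J.~L. Alperin, Weights for finite groups, Proc. Sympos. Pure Math. 47, Part~1 (1987), 369--379.

\bibitem{AF} J.~L. Alperin and P.~Fong, Weights for symmetric and general linear groups, J. Algebra 131 (1990), 2--22.

\bibitem{An} J.~An, Weights for classical groups, Trans. Amer. Math. Soc. 342 (1994), 1--42.

\bibitem{AD} J.~An and H.~Dietrich, Radical $3$-subgroups of $F_4(q)$ with $q$ even, J. Algebra 398 (2014).

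\bibitem{AHL} J.~An, G.~Hiss and F.~L\"ubeck, The inductive blockwise Alperin weight condition for the Chevalley groups $F_4(q)$, Mem. Amer. Math. Soc. (2024); arXiv:2103.04597.

\bibitem{AH} J.~An and S.-C. Huang, Radical $3$-subgroups and essential $3$-rank of $F_4(q)$, J. Algebra 376 (2013).

\bibitem{Br} R.~Brauer, On groups whose order contains a prime number to the first power~I, Amer. J. Math. 64 (1942), 401--420.

\bibitem{BHLL} T.~Breuer, G.~Hiss, F.~L\"ubeck and K.~Lux, The completion of the $3$-modular character table of the Chevalley group $F_4(2)$ and its covering group, Math. Comp. 88 (2019); arXiv:1901.11431.

\bibitem{BMM} M.~Brou\'e, G.~Malle and J.~Michel, Generic blocks of finite reductive groups, Ast\'erisque 212 (1993), 7--92.

\bibitem{CE} M.~Cabanes and M.~Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge Univ. Press, 2004.

\bibitem{CS} M.~Cabanes and B.~Sp\"ath, Equivariance and extendibility in finite reductive groups with connected center, Math. Z. 275 (2013), 689--713.

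\bibitem{Ca} R.~W. Carter, Conjugacy classes in the Weyl group, Compositio Math. 25 (1972), 1--59.

\bibitem{At} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem{DL} P.~Deligne and G.~Lusztig, Representations of reductive groups over finite fields, Ann. of Math. 103 (1976), 103--161.

\bibitem{En} M.~Enguehard, Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais, J. Algebra 230 (2000), 334--377.

\bibitem{FLZ} Z.~Feng, Z.~Li and J.~Zhang, Jordan decomposition for weights and the blockwise Alperin weight conjecture, arXiv:2103.00377.

\bibitem{FMZ} Z.~Feng, G.~Malle and J.~Zhang, Generic weights for finite reductive groups, arXiv:2505.22064.

\bibitem{FS} P.~Fong and B.~Srinivasan, The blocks of finite general linear and unitary groups, Invent. Math. 69 (1982), 109--153.

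\bibitem{Ge} M.~Geck, A note on Harish-Chandra induction, Manuscripta Math. 80 (1993), 393--401.

\bibitem{GH} M.~Geck and G.~Hiss, Basic sets of Brauer characters of finite groups of Lie type, J. Reine Angew. Math. 418 (1991), 173--188.

\bibitem{GM} M.~Geck and G.~Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge Univ. Press, 2020.

\bibitem{Gr} R.~L. Griess, Elementary abelian $p$-subgroups of algebraic groups, Geom. Dedicata 39 (1991), 253--305.

\bibitem{Hi} G.~Hiss, Decomposition matrices of the Chevalley group $F_4(2)$ and its covering group, Comm. Algebra 25 (1997), 2539--2555.

\bibitem{HL} G.~Hiss and F.~L\"ubeck, The irreducible Brauer characters of the automorphism group of the Chevalley group $F_4(2)$, arXiv:2412.10055.

\bibitem{KS} S.~Koshitani and B.~Sp\"ath, The inductive Alperin--McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups and odd primes, J. Group Theory 19 (2016), 777--813.

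\bibitem{Lu} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Princeton Univ. Press, 1984.

\bibitem{Ma08} G.~Malle, Extensions of unipotent characters and the inductive McKay condition, J. Algebra 320 (2008), 2963--2980.

\bibitem{Ma} G.~Malle, On the inductive Alperin--McKay and Alperin weight conjecture for groups with abelian Sylow subgroups, J. Algebra 397 (2014), 190--208.

\bibitem{MRR} J.~M. Mart\'inez, N.~Rizo and D.~Rossi, The Alperin weight conjecture and the Glauberman correspondence via character triples, arXiv:2311.05536.

\bibitem{NT} G.~Navarro and P.~H. Tiep, A reduction theorem for the Alperin weight conjecture, Invent. Math. 184 (2011), 529--565.

\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Ro} D.~Rossi, Inductive local-global conditions and generalized Harish-Chandra theory, arXiv:2204.10301.

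\bibitem{Ru} L.~Ruhstorfer, The inductive Galois--McKay conjecture for groups of Lie type~C, arXiv:2611.34497.

\bibitem{Sp} B.~Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture, J. Group Theory 16 (2013), 159--220.

\bibitem{Spr} T.~A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{Zh} B.~Zhang, On the inductive blockwise Alperin weight condition for type~B and type~C, arXiv:2609.24774.

\end{thebibliography}

\end{document}
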